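\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\oK}{\overline K}
\newcommand{\oL}{\overline L}

\begin{document}

\title[From nonholonomicity to hypertranscendence]
{From nonholonomicity to hypertranscendence for linear difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

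\begin{abstract}
Adamczewski, Dreyfus, and Hardouin proved that a Laurent series satisfying a
linear shift, $q$-difference, or Mahler equation is either rational or
hypertranscendental. We give a short proof, by showing that their theorem is a
formal consequence of the older fact that such a series is rational as soon as
it is holonomic. The argument uses only the classical difference Galois group,
and comes down to counting the weights of its tori. We also treat meromorphic
solutions to shift equations. There the original statement admits a
counterexample, and we prove it under the exact condition that makes it true.
\end{abstract}

\maketitle

\section{Introduction}

A function is \emph{holonomic} if it satisfies a linear differential equation
with rational coefficients, \emph{differentially algebraic} if it satisfies a
polynomial one, and \emph{hypertranscendental} if it satisfies neither.
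H\"older \cite{Ho} derived the hypertranscendence of the Gamma function from the
relation $\Gamma(x+1)=x\Gamma(x)$, and many other solutions to difference
equations have since been shown to share this property. The general theorem is
due to Adamczewski, Dreyfus, and Hardouin \cite{ADH}.

Linear differential equations are usually much easier to exclude than nonlinear
ones. The purpose of this paper is to reprove the theorem of \cite{ADH} by
means of the following principle.

\medskip
\noindent (B) \emph{If a field contains no nontrivial holonomic solution to a
linear difference equation, then it contains no nontrivial differentially
algebraic one.}

\subsection{Statement of the main result}\label{sec:statement}

There are four cases in \cite{ADH}. Each consists of fields
$K\subset F_0\subset F$, an automorphism $\rho$ of all three, and a derivation
$\partial$ of $F$ that preserves $K$.

\medskip
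\noindent\textbf{Case $\bS_\infty$.} Here $K=\C(x)$, $F_0=F=\C((x^{-1}))$,
$\rho(x)=x+h$ with $h\in\C^*$, and $\partial=\frac d{dx}$.

\medskip
\noindent\textbf{Case $\bQ$.} Here $K=\bigcup_{j\ge1}\C(x^{1/j})$,
$F_0=F=\bigcup_{j\ge1}\C((x^{1/j}))$, $\rho(x)=qx$, and $\partial=x\frac d{dx}$.
The number $q\in\C^*$ is not a root of unity, and compatible roots $q^{1/j}$
are fixed.

\medskip
\noindent\textbf{Case $\bM$.} The fields and the derivation are those of Case
$\bQ$, and $\rho$ is the substitution $x\mapsto x^p$ for an integer $p\ge2$.

\medskip
\noindent\textbf{Case $\bS_0$.} Here $K$, $\rho$, $\partial$ are those of Case
$\bS_\infty$, and $F$ is the field of meromorphic functions on $\C$. The field
$F_0$ need not be stable under $\partial$. In \cite{ADH} it is subject to
\[
\text{(i) } F_0\subset F,\qquad
\text{(ii) } \{z\in F_0: \rho(z)=z\}=\C,\qquad
\text{(iii) } F_0\cap K_0=K,
\]
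where $K_0=K(e^{\lambda x}:\lambda\in\C)$. We must also require:
\begin{itemize}
\item[(iv)] every differentially algebraic $z\in F_0$ with $\rho(z)\in\C z$
lies in $K$.
\end{itemize}

\begin{rem}\label{rem:counter}
Condition (iv) only concerns products of an exponential and an $h$-periodic
function. It is plainly necessary for Theorem \ref{thm:main} below. It follows
from (ii) and (iii) when $F_0$ is stable under $\partial$, because
$\partial(z)/z$ is fixed by $\rho$. It does not follow from them in general, so
\emph{Case $\bS_0$ is false as stated in \cite{ADH}}.

Indeed, take $h=1$, $z=\exp(x+e^{2\pi ix})$, and $F_0=K(z)$. Then $\rho(z)=ez$,
and $z$ is differentially algebraic since $u=z'/z$ satisfies $u'=2\pi i(u-1)$.
The function $z$ has infinite order of growth while the elements of $K_0$ have
order at most one. Hence $z$ is transcendental over $K_0$, which gives (iii).
If $\sum a_jz^j\in K((z))$ is fixed by $\rho$, then $e^j\rho(a_j)=a_j$ for all
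$j$. As $\rho(a)/a\to1$ at infinity for $a\in K^*$, we get $a_j=0$ for $j\ne0$
and $a_0\in\C$, which gives (ii). The gap in \cite{ADH} is in the proof of
Proposition~5.1, where a $\rho$-invariant logarithmic derivative is taken to be
in $\C$ although it may lie outside $F_0$.

A similar expansion in powers of $\Gamma$ shows that $\C(x,\Gamma)$ satisfies
(iv). Thus H\"older's theorem is still covered.
\end{rem}

Apart from this unavoidable correction, the following is
\cite[Theorem 1.2]{ADH}.

\begin{theo}\label{thm:main}
In each of the four cases, suppose that $f\in F_0$ satisfies
\begin{equation}\label{eq:main}
\rho^n(f)+a_{n-1}\rho^{n-1}(f)+\dots+a_0f=0,\qquad a_0,\dots,a_{n-1}\in K.
\end{equation}
If $f$ is differentially algebraic over $K$, then $f\in K$.
\end{theo}

The earlier work closest to ours is of three kinds.
\begin{itemize}
\item For equations $\rho(y)-y\in K$, differential algebraicity is known to be
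equivalent to holonomicity; see \cite[Proposition 3.1]{HS} and
\cite[\S6.2]{DV}. Hardouin \cite{Ha} treated diagonal systems by applying
classical Galois theory to the differentiated equations, as we shall do in any
rank.
\item For general equations, the proof in \cite{ADH} is an induction on the
order. It rests on the parametrized Galois theory of \cite{HS}, on criteria for
equations of order one, and on a theorem of Arreche and Singer \cite{AS} that
depends on Cassidy's classification of semisimple differential algebraic groups
\cite{Ca}. Dreyfus \cite{Dr} used the same tools to describe all differentially
algebraic meromorphic solutions to shift equations.
\item The holonomic solutions were determined earlier \cite{Ra,Be,SS}.
\end{itemize}
We only need results of the third kind. They are also an input to the proof in
\cite{ADH}, both directly and through \cite{AS}.

\begin{theo}\label{thm:linear}
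\textup{(a)} In Cases $\bS_\infty$, $\bQ$, and $\bM$, a holonomic $f\in F$ that
satisfies an equation \eqref{eq:main} lies in $K$.

\textup{(b)} Suppose that the shift $\rho$ and $\partial=\frac d{dx}$ extend to
a commuting automorphism and derivation of a field containing $\C(x)$. Then any
finite-dimensional $\C(x)$-subspace stable under both has a basis
$w=(w_1,\dots,w_d)^\top$ such that $\rho(w)=Bw$ with $B\in\GL_d(\C)$.
\end{theo}

\begin{rem}
After a substitution $x\mapsto x^j$ to remove ramification, (a) is contained in
Corollaries 3 and 5 of Sch\"afke and Singer \cite{SS}. Cases $\bQ$ and $\bM$ go
back to Ramis \cite{Ra} and B\'ezivin \cite{Be}. Part (b) is
\cite[Theorem 1, case S]{SS}, applied to the consistent system satisfied by a
basis, with $x$ rescaled so that $h=1$. We use it only in Case $\bS_0$.
\end{rem}

\subsection{Strategy of proof}

The precise form of (B) does not refer to any particular operator.

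\begin{theo}\label{thm:transfer}
Let $F$ be a field of characteristic zero with an automorphism $\rho$ and a
derivation $\partial$ that commute. Let $K$ be a subfield with $\rho(K)=K$ and
$\partial(K)\subset K$. Assume that the fixed field of $\rho$ in $F$ is
algebraically closed and contained in $K$, and that
\begin{itemize}
\item[(L)] every finite-dimensional $K$-subspace of $F$ stable under $\rho$ and
$\partial$ is contained in $K$.
\end{itemize}
Then every $f\in F$ that satisfies an equation \eqref{eq:main} and is
differentially algebraic over $K$ lies in $K$.
\end{theo}

Here is the idea. The shifts and derivatives of $f$ generate a finitely
generated field $L$, so they all lie in a single Picard--Vessiot extension. Let
$G$ be its Galois group and $H$ the subgroup fixing $L$. An additive character
of $G$ vanishing on $H$ produces a holonomic element of $L$, so by (L) it must
be zero. This forces $G=T_1\cdots T_sH$ for some tori $T_i$. Now differentiate
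the difference system of $f$ a total of $k$ times. The result is block
triangular, and all its diagonal blocks are equal. A torus therefore has at
most $n$ weights on its solution space, whatever $k$ is. It follows that
$f,\partial f,\dots,\partial^kf$ span a space of dimension at most $n^s$. Hence
$f$ is holonomic, and (L) applies once more.

Additive quotients and tori play a related role in the work of Hochschild and
Mostow on automorphisms of algebraic groups \cite{HM}, and in that of Buium on
algebraic $D$-groups \cite{Bu}. We do not use their results. Besides Theorem
\ref{thm:linear}, we rely only on textbook facts, chiefly from \cite{Bo} and
\cite[Chapter 1]{vdPS}.

\subsection{Organization of the paper}

Section \ref{sec:galois} lists what we need from difference Galois theory, and
Section \ref{sec:aux} contains three short lemmas. In Section \ref{sec:proof}
we prove Theorem \ref{thm:transfer} and then Theorem \ref{thm:main}.

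\section{Difference Galois theory}\label{sec:galois}

\subsection{Notation}

All fields have characteristic zero. A \emph{$\rho$-field} is a field $K$ with
an automorphism $\rho$, and its \emph{constants} form the fixed field $K^\rho$.
A \emph{$(\rho,\partial)$-field} also carries a derivation $\partial$ that
commutes with $\rho$.

Let $F/K$ be an extension of $\rho$-fields. A \emph{module} in $F$ is a
finite-dimensional $K$-subspace $W$ such that $\rho(W)\subset W$, and hence
$\rho(W)=W$. We write a basis of $W$ as a column $w$, so that $\rho(w)=Aw$ with
$A\in\GL_n(K)$. If $F/K$ is an extension of $(\rho,\partial)$-fields, then
$(w,\partial w,\dots,\partial^kw)$ is a solution to
\begin{equation}\label{eq:prolong}
\rho(Y_j)=AY_j+\sum_{i<j}\binom ji\partial^{j-i}(A)\,Y_i,\qquad 0\le j\le k.
\end{equation}
Its entries therefore span a module, which we denote by $W_k$.

\begin{lem}\label{lem:echelon}
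Let $\Gamma$ be a group of automorphisms of a field $E$. An $E$-subspace of
$E^N$ that is stable under $\Gamma$ has a basis of $\Gamma$-fixed vectors.
\end{lem}

\begin{proof}
Its reduced echelon basis is unique, hence fixed.
\end{proof}

Applied to the space of linear relations among solutions, the lemma shows that
the solutions to $\rho(Y)=AY$ in $F^n$ form an $F^\rho$-space of dimension at
most $n$.

\subsection{Picard--Vessiot fields and their Galois groups}\label{sec:PV}

Let $K$ be a $\rho$-field such that $C=K^\rho$ is algebraically closed, and let
$A\in\GL_n(K)$. A \emph{Picard--Vessiot field} for $\rho(Y)=AY$ over $K$ is a
$\rho$-field $\cQ=K(U)$ with $U\in\GL_n(\cQ)$, $\rho(U)=AU$, and $\cQ^\rho=C$.
We put $R=K[U,\det(U)^{-1}]$, and write $G=\Gal(\cQ/K)$ for the group of
$K$-automorphisms of $\cQ$ that commute with $\rho$. The following facts are
classical.

\begin{itemize}
\item[(P1)] For some $r\ge1$, the iterated system
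$\rho^r(Y)=\rho^{r-1}(A)\cdots\rho(A)AY$ has a Picard--Vessiot field over
$(K,\rho^r)$, again with constants $C$
\cite[Corollary 1.16 and Lemma 1.26]{vdPS}.
\item[(P2)] The only $\rho$-stable ideals of $R$ are $0$ and $R$
\cite[Corollary 1.24]{vdPS}.
\item[(P3)] The map $g\mapsto U^{-1}g(U)$ identifies $G$ with an algebraic
subgroup of $\GL_n(C)$, so $R$ is a union of finite-dimensional algebraic
representations of $G$. There is a $G$-equivariant isomorphism of
$\oK$-algebras $\oK\otimes_KR\simeq\oK\otimes_CC[G]$, where $G$ acts on its
coordinate ring $C[G]$ by right translations \cite[Theorem 1.13]{vdPS}.
\item[(P4)] If $K\subset L\subset\cQ$ is a $\rho$-field, then $H=\Gal(\cQ/L)$
is closed in $G$ and $\cQ^H=L$. In particular $\cQ^G=K$
\cite[Theorem 1.29]{vdPS}.
\end{itemize}

We note two consequences. First, \emph{every module $W\subset\cQ$ lies in $R$}:
the ideal $\{a\in R: aW\subset R\}$ is nonzero and $\rho$-stable, so it
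contains $1$. Second, \emph{$G$ is connected if $K$ is algebraically closed in
$\cQ$}, because $\oK\otimes_KR$ is then a domain.

\section{Auxiliary results}\label{sec:aux}

\subsection{Tori and additive characters}

An \emph{additive character} of an algebraic group $G$ is a homomorphism of
algebraic groups $G\to\Ga$.

\begin{lem}\label{lem:tori}
Let $G$ be a connected linear algebraic group over an algebraically closed
field, and let $H$ be a closed subgroup on which no nonzero additive character
of $G$ vanishes. Then $G=T_1\cdots T_sH$ for some tori $T_1,\dots,T_s$ of $G$.
\end{lem}

\begin{proof}
The subgroup $N$ generated by all tori is normal and closed, and is a finite
product $T_1\cdots T_s$ of tori \cite[Proposition 2.2]{Bo}. It contains every
semisimple element \cite[Theorem 11.10]{Bo}, so $G/N$ is unipotent, and in
particular nilpotent. A proper subgroup of a nilpotent group has proper image
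in the abelianization. So if $NH\ne G$, then $G/NH[G,G]$ is a nontrivial
commutative unipotent group, that is, $\Ga^d$ with $d\ge1$. This contradicts
the assumption on $H$.
\end{proof}

\subsection{The field generated by a solution}

\begin{lem}\label{lem:fg}
Let $F/K$ be an extension of $(\rho,\partial)$-fields. If $f\in F$ satisfies
\eqref{eq:main} and is differentially algebraic over $K$, then $f$ lies in a
module $M$ such that the field $K(M)$ is stable under $\partial$.
\end{lem}

\begin{proof}
For some $k$, the element $\partial^kf$ is algebraic over
$K(f,\dots,\partial^{k-1}f)$. Differentiating its minimal equation gives
$\partial^{k+1}f\in K(f,\dots,\partial^kf)$. The same then holds for every
$\rho^i(f)$. Take $M=W_k$, where $W$ is the module spanned by the $\rho^i(f)$.
\end{proof}

\subsection{Extending the base field}

\begin{lem}\label{lem:closure}
Let $L/K$ be a finitely generated extension of $(\rho,\partial)$-fields that
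satisfies \textup{(L)}, with $L^\rho=K^\rho=C$ algebraically closed. Extend
$\rho$ to $\oK$ in any way. Then $\oL:=\oK\otimes_KL$ is a
$(\rho,\partial)$-field with constants $C$, and $\oL/\oK$ satisfies
\textup{(L)} with respect to $(\rho^r,\partial)$ for every $r\ge1$.
\end{lem}

\begin{proof}
The algebraic closure of $K$ in $L$ is finite over $K$ and stable under $\rho$
and $\partial$. By (L) it equals $K$, so $\oL$ is a field. The extension of
$\partial$ to $\oK$ is unique, so it commutes with $\rho$. The minimal
polynomial over $L$ of a constant of $\oL$ is fixed by $\rho$, so this constant
lies in $C$.

Let $S\subset\oL$ be a finite-dimensional $\oK$-subspace stable under $\rho^r$
and $\partial$. Let $X$ be the smallest $K$-subspace of $L$ with
$S\subset\oK\otimes X$. It has finite dimension, and is spanned by the $s_i$
that occur when an element of $S$ is written $s=\sum e_i\otimes s_i$ with the
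$e_i$ linearly independent over $K$. Both
\[
\sum\rho^r(e_i)\otimes\rho^r(s_i)=\rho^r(s)\quad\text{and}\quad
\sum e_i\otimes\partial s_i=\partial s-\sum\partial e_i\otimes s_i
\]
belong to $\oK\otimes X$, so $X$ is stable under $\rho^r$ and $\partial$.
Applying (L) to $X+\rho(X)+\dots+\rho^{r-1}(X)$ gives $X\subset K$, that is,
$S\subset\oK$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Connected Galois groups}

The next proposition is the main step. The derivation is not assumed to extend
to $\cQ$, nor to be compatible with the Galois group.

\begin{propo}\label{prop:key}
Let $L/K$ be an extension of $(\rho,\partial)$-fields with $C=K^\rho$
algebraically closed. Assume that $L$ is a $\rho$-subfield of a Picard--Vessiot
field $\cQ$ over $K$, and that $K$ is algebraically closed in $\cQ$. Put
\[
Z=\{y\in L:\ \rho(y)-y\in K\}.
\]
\begin{itemize}
\item[(a)] The $C$-space $Z$ is stable under $\rho$ and $\partial$, and $Z/K$
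has finite dimension over $C$.
\item[(b)] If $Z=K$, then every module $W\subset L$ is contained in a
$\partial$-stable module in $L$.
\end{itemize}
\end{propo}

\begin{proof}
We use the notation of Section \ref{sec:PV}, with $H=\Gal(\cQ/L)$. The group
$G$ is connected.

(a) Stability is clear. Let $y\in Z$. Then $K+Ky$ is a module, so $y\in R$. For
$g\in G$, the element $\alpha_y(g)=g(y)-y$ is fixed by $\rho$, so it lies in
$C$. Thus $\alpha_y$ is an additive character. The map $y\mapsto\alpha_y$ is
$C$-linear with kernel $\cQ^G=K$. Additive characters are determined by their
differentials, so $\dim_CZ/K\le\dim G$.

(b) Let $\alpha$ be an additive character of $G$ that vanishes on $H$. As an
element of $C[G]$, it satisfies $g\cdot\alpha=\alpha+\alpha(g)$. Transport it
to $\oK\otimes_KR$ by (P3), and apply to the first factor a $K$-linear map
$\oK\to K$ sending $1$ to $1$. We obtain $y\in R$ with $g(y)=y+\alpha(g)$ for
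all $g\in G$. Then $y\in\cQ^H=L$ and $\rho(y)-y\in\cQ^G=K$. So $y\in Z=K$ and
$\alpha=0$. Lemma \ref{lem:tori} now gives
\[
G=T_1\cdots T_sH .
\]

Let $w$ be a basis of $W$, with $\rho(w)=Aw$ and $A\in\GL_n(K)$. Let $V_k$ be
the space of solutions to \eqref{eq:prolong} in $R^N$, where $N=n(k+1)$. It is
a finite-dimensional algebraic representation of $G$ over $C$. Filter it by the
subrepresentations $\{Y_0=\dots=Y_{j-1}=0\}$. By \eqref{eq:prolong}, the
component $Y_j$ embeds the $j$-th graded piece into $V_0$, and $\dim_CV_0\le n$.
So for each torus $T\subset G$, the space $V_k$ is a direct sum of at most $n$
weight spaces. If $E$ is a subspace of $V_k$, then $TE$ lies in the sum of the
projections of $E$ to these weight spaces. Hence
\begin{equation}\label{eq:count}
\dim_C\mathrm{span}(TE)\le n\dim_CE .
\end{equation}

The vector $v=(w,\partial w,\dots,\partial^kw)$ has its entries in
$W_k\subset L\cap R$. It therefore belongs to $V_k$ and is fixed by $H$. By
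\eqref{eq:count}, its orbit $Gv=T_1\cdots T_sv$ spans a $C$-space of dimension
at most $n^s$. Consequently the $\cQ$-space
\[
\Big\{c\in\cQ^N:\ \sum_ic_i\,g(v_i)=0\ \text{ for all }g\in G\Big\}
\]
has dimension at least $N-n^s$. It is stable under $G$, so by Lemma
\ref{lem:echelon} it has a basis in $K^N$. The $N$ entries of $v$ thus satisfy
at least $N-n^s$ independent linear relations over $K$. In other words,
\[
\dim_KW_k\le n^s\qquad\text{for all }k .
\]
The increasing union of the $W_k$ is therefore a module, and it is stable under
$\partial$.
\end{proof}

\subsection{The general principle}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Put $C=F^\rho$. Let $M$ be given by Lemma \ref{lem:fg}, let $m$ be a basis of
$M$, and write $\rho(m)=Am$. Lemma \ref{lem:closure} applies to $L=K(M)$ and
yields the field $\oL=\oK(m)$. By (P1), there is a Picard--Vessiot field
$\cQ=\oL(U)$ over $(\oL,\rho^r)$ for some iterate of the system $\rho(Y)=AY$.
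The vector $U^{-1}m$ is fixed by $\rho^r$, so its entries are in $C$. Hence
$\cQ=\oK(U)$ is also a Picard--Vessiot field over $(\oK,\rho^r)$.

Apply Proposition \ref{prop:key} to $\oK\subset\oL\subset\cQ$, with $\rho^r$ in
place of $\rho$. Recall that $\oL/\oK$ satisfies (L). By (a), the $\oK$-span of
$Z$ has finite dimension and is stable under $\rho^r$ and $\partial$, so
$Z=\oK$. By (b), the $\oK$-span of $M$ lies in a $\partial$-stable module, hence
in $\oK$. Thus $f\in\oK\cap L=K$.
\end{proof}

\subsection{Formal series}

\begin{proof}[Proof of Theorem \ref{thm:main} in Cases $\bS_\infty$, $\bQ$, and $\bM$]
In these cases $F^\rho=\C$, and (L) holds by Theorem \ref{thm:linear}(a). In
Cases $\bS_\infty$ and $\bQ$ the two operators commute, so Theorem
\ref{thm:transfer} gives the result.

In Case $\bM$ we have $\partial\rho=p\rho\partial$. We restore commutativity by
adjoining a formal logarithm, much as in \cite{DHR}. Let $t$ be an
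indeterminate, and extend the operators to $F((t))$ by $\rho(t)=pt$ and
$\partial t=0$. Then $\delta=t\partial$ commutes with $\rho$, and $f$ is
$\delta$-algebraic over $K(t)$ because $\delta^jf=t^j\partial^jf$. Since
$K(t)\cap F=K$, it is enough to check the hypotheses of Theorem
\ref{thm:transfer} for $F(t)/K(t)$ and $(\rho,\delta)$.

If $\sum b_jt^j\in F((t))$ is fixed by $\rho$, then $p^j\rho(b_j)=b_j$ for all
$j$. Comparing the terms of lowest order in $x$ gives $b_j=0$ for $j\ne0$. So
$F(t)^\rho=\C$.

Let $S\subset F(t)$ be a finite-dimensional $K(t)$-subspace stable under $\rho$
and $\delta$, hence also under $\partial$. We may assume that $1\in S$. The
constant terms $s(0)$ of the elements $s\in S\cap F[[t]]$ form a $K$-subspace
of $F$ that is stable under $\rho$ and $\partial$. It has finite dimension,
because series whose constant terms are independent over $K$ are independent
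over $K(t)$. By (L) for $F/K$, we always have $s(0)\in K$. Then $(s-s(0))/t$ is
again in $S\cap F[[t]]$, and by induction $s\in K[[t]]$. Write $bs=a$ with
$a,b\in F[t]$ and $b\ne0$. Choose a $K$-linear map $\lambda\colon F\to K$,
acting on coefficients, such that $\lambda(b)\ne0$. Then
$\lambda(b)s=\lambda(a)$, so $s\in K(t)$. This proves $S\subset K(t)$.
\end{proof}

\subsection{Meromorphic functions}

From now on $K=\C(x)$, $\rho(x)=x+h$, $\partial=\frac d{dx}$, and $F$ is any
$(\rho,\partial)$-field extension of $K$. The field $K(M)$ of Lemma
\ref{lem:fg} may now have new constants, as it does in Remark
\ref{rem:counter}. We therefore replace it by a Picard--Vessiot field, which we
must first equip with a derivation. For a related existence result, see
\cite{Wi}.

\begin{lem}\label{lem:derivation}
Let $M\subset F$ be a module with $\partial M\subset K(M)$. Let $m$ be a basis
of $M$, with $\rho(m)=Am$, and let $\cQ=K(U)$ be a Picard--Vessiot field for
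$\rho(Y)=AY$ over $K$. Then $\frac d{dx}$ extends to a derivation of $\cQ$ that
commutes with $\rho$.
\end{lem}

\begin{proof}
We first find a candidate for the derivative of $U$. Call a finite-dimensional
$K$-space $X$ with a $\rho$-semilinear bijection \emph{split} if
$\cQ\otimes_KX$ has a basis of $\rho$-fixed vectors. This property passes to
direct sums, tensor products, duals, and quotients. By Lemma \ref{lem:echelon},
it also passes to stable subspaces. The module $M$ is split, with fixed basis
$U^{-1}\otimes m$. Hence so is the span $P_d\subset F$ of the products of at
most $d$ elements of $M$. Since $M_1\subset K(M)$, the module
$X=\{a\in P_d: aM_1\subset P_d\}$ is nonzero for large $d$. Multiplication
embeds $M_1$ equivariantly into $\Hom_K(X,P_d)$, so $M_1$ is split.

Complete $U^{-1}\otimes m$ to a fixed basis of $\cQ\otimes M_1$, and put
$n=\dim_KM$. Taking the first $n$ coordinates defines a $K$-linear map from
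$M_1$ to the space of rows $\cQ^n$. It commutes with $\rho$ and sends the
column $m$ to the matrix $U$. By \eqref{eq:prolong}, it sends $\partial m$ to a
matrix $U_1$ such that
\[
\rho(U_1)=AU_1+\partial(A)U .
\]

For a $\C$-derivation $D$ of $\cQ$, put $D^\rho=\rho D\rho^{-1}$ and
\[
\Phi(D)=\big(D(x),\ U^{-1}(D(U)-D(x)U_1)\big)\in\cQ^{1+n^2}.
\]
The map $\Phi$ is $\cQ$-linear and injective. We have $\rho(D(x))=D^\rho(x)$
and
\[
\rho(D(U))=D^\rho(AU)=D^\rho(x)\,\partial(A)U+A\,D^\rho(U),
\]
which gives $\rho(\Phi(D))=\Phi(D^\rho)$. By Lemma \ref{lem:echelon}, the image
of $\Phi$ has a basis in $\C^{1+n^2}$. Some $\C$-derivation of $\cQ$ does not
vanish at $x$, so some basis vector has a nonzero first coordinate. After
scaling, this vector is $\Phi(D)$ with $D(x)=1$ and $D^\rho=D$.
\end{proof}

For meromorphic functions, the next statement recovers the theorem of Dreyfus
\cite{Dr}.

\begin{propo}\label{prop:shift}
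Suppose that $f\in F$ satisfies \eqref{eq:main} and is differentially algebraic
over $K$. Then the module $W$ spanned by the $\rho^i(f)$ is spanned over $K$ by
differentially algebraic elements $z$ with $\rho(z)\in\C z$.
\end{propo}

\begin{proof}
Let $M\supset W$ be given by Lemma \ref{lem:fg}, and let
$m=(m_1,\dots,m_d)^\top$ be a basis of $M$. The differential field $K(M)$ has
finite transcendence degree over $K$, so all its elements are differentially
algebraic. By (P1), there is a power $\sigma=\rho^r$ such that the
$\sigma$-system satisfied by $m$ has a Picard--Vessiot field $\cQ=K(U)$. Lemma
\ref{lem:derivation}, applied to $\sigma$, makes $\cQ$ a
$(\sigma,\partial)$-field. We check that Proposition \ref{prop:key}(b) applies
with $L=\cQ$.

The algebraic closure of $K$ in $\cQ$ is a finite extension of $\C(x)$. Its
branch points in $\C$ form a finite set that is invariant under translation by
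$rh$. There are thus none, and the extension is trivial.

That $Z=K$ follows from the classical pole argument (compare \cite{Ho,HS}). Let
$y\in Z$ and $b=\sigma(y)-y$. Every polynomial lies in $(\sigma-1)K$, and a
partial fraction is congruent to its shifts modulo $(\sigma-1)K$. After
subtracting an element of $K$ from $y$, we may therefore assume that $b$
vanishes at infinity and has at most one pole in each class modulo $rh\Z$. By
Proposition \ref{prop:key}(a), there is a nonzero $\Lambda\in\C[\partial]$ with
$u:=\Lambda y\in K$. Then $\sigma(u)-u=\Lambda b$ has the same poles as $b$. If
$u$ had poles in some class, the first being $a$ and the last $a'$, then
$\sigma(u)-u$ would have the two distinct poles $a-rh$ and $a'$ in that class.
So $u$ has no pole, and neither has $b$. Thus $b=0$ and $y\in\cQ^\sigma=\C$.

By Proposition \ref{prop:key}(b), the entries of $U$ lie in a
finite-dimensional $K$-space $S\subset\cQ$ stable under $\sigma$ and
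$\partial$. Theorem \ref{thm:linear}(b) gives a basis $w$ of $S$ with
$\sigma(w)=Bw$ and $B$ constant. Write $B=B_0\exp(J)$, where $B_0$ is
diagonalizable, $J$ is nilpotent, and the two commute. Then $\exp(-xJ/(rh))\,w$
is a basis of $S$ on which $\sigma$ acts by $B_0$. So $S$ is a direct sum of
lines $Kz$ with $\sigma(z)\in\C^*z$.

Sending $m_i$ to the $i$-th row of $U$ embeds $M$, and hence $W$, into $S^d$,
compatibly with $\sigma$. A submodule of a direct sum of simple modules is
isomorphic to the sum of some of them. So $W$ is spanned over $K$ by elements
$z$ with $\rho^r(z)\in\C^*z$. For each such $z$, the map $\rho$ is
diagonalizable on the $\C$-span of $z,\dots,\rho^{r-1}(z)$, which lies in $W$.
The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in Case $\bS_0$]
The module $W$ of Proposition \ref{prop:shift} is contained in $F_0$. By (iv),
its generators $z$ lie in $K$. Hence $f\in K$.
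\end{proof}

\end{document}
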